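\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Inc}{Inc}

\begin{document}

\title{Pentagon-free median graphs:\\ coordinatization by trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandelt, Chepoi, and Eppstein proved that a median graph with bipartite links embeds isometrically into a product of two trees. We extend this to any number of colors: a cube-free median graph whose links are $k$-colorable and contain no 5-cycle embeds into a product of $k+1$ trees, and this is optimal for every $k\ge 3$. For maximum degree $\Delta$, it lowers the bound $O(\Delta^{26})$ of Chepoi and Hagen to $O(\Delta^{1/3})$. We then remove the restriction on the dimension from their embedding theorem: every median graph of bounded degree whose incompatibility graph has no induced 5-cycle embeds into a finite product of trees. In each fixed dimension the number of trees is polynomial in $\Delta$. Examples show that the exponent must grow with the dimension, and that from dimension three onwards the chromatic numbers of the links no longer bound the number of trees.
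\end{abstract}
\maketitle

\section{Introduction}

An isometric embedding of a graph into a Cartesian product of trees gives each vertex a list of coordinates from which all distances can be read off. Every median graph $G$, that is, every 1-skeleton of a CAT(0) cube complex, has such an embedding. The least number $\tau(G)$ of trees needed is the chromatic number of the incompatibility (or crossing) graph $\Inc(G)$ of its convex splits \cite{BaVdV}. The link of each vertex is an induced subgraph of $\Inc(G)$, so the chromatic numbers of the links bound $\tau(G)$ from below. One would like to know when local information also bounds $\tau(G)$ from above.

For two trees the answer is complete. The main theorem of Bandelt, Chepoi, and Eppstein \cite[Theorem 1]{BCE} states that $\tau(G)\le 2$ exactly when all links of the median graph $G$ are bipartite. They also give an example showing that the analogous statement fails for three trees. Other positive results concern squaregraphs, for which five trees suffice \cite{BCEsq}, and hyperbolic median graphs of bounded degree, for which finitely many do \cite{Ha}.

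In general, bounded degree is not enough. Building on \cite{Ch}, Chepoi and Hagen \cite{ChHa} constructed a 5-dimensional median graph of bounded degree with $\tau=\infty$. They also proved that a cube-free median graph of maximum degree $\Delta$ with no 5-cycle in its links has finite $\tau$. The bound stated in \cite{ChHa} is $O(\Delta^{26})$, and the hypothesis on 5-cycles comes from the corrigendum \cite{ChHaCor}. Davies and Petyt \cite{DaPe} recently showed that this hypothesis is needed, by constructing a cube-free median graph of maximum degree five with $\tau=\infty$. The links of their graph are triangle-free and have at most five vertices, so they are 3-colorable.

This leaves two questions about median graphs in which pentagons are excluded. Does the local-to-global principle of \cite{BCE} extend to more colors, with no bound on the degree? And does the theorem of Chepoi and Hagen hold beyond dimension two? In this paper we answer both. In dimension two the principle holds with a loss of exactly one tree, whereas in dimension three it fails altogether. The embedding theorem of Chepoi and Hagen holds in every dimension, provided that induced 5-cycles are excluded from $\Inc(G)$. For cube-free graphs this is equivalent to their hypothesis. Precise statements are given in Section~\ref{sec:results}.

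\section{The graph and order frameworks}

\subsection{Median graphs}
Graphs may be infinite. We write $\chi$ and $\omega$ for the chromatic and clique numbers, and apply them to vertex sets via induced subgraphs. A connected graph $G$ is \emph{median} if for any three vertices there is a unique vertex lying on a shortest path between each two of them. A \emph{convex split} is a partition of the vertex set into two nonempty convex sets, called \emph{half-spaces}. Each edge of a median graph is cut by exactly one convex split. Two splits are \emph{incompatible} if each half-space of the one meets each half-space of the other; this is the adjacency relation of $\Inc(G)$. We use throughout the result of \cite{BaVdV} (see also \cite[Section 2]{DaPe}) that $G$ embeds isometrically into a product of $n$ trees if and only if $\Inc(G)$ is $n$-colorable.

The \emph{dimension} of $G$ is the supremum of the dimensions of its hypercube subgraphs; it equals $\omega(\Inc(G))$. The graph is \emph{cube-free} if its dimension is at most two. In any dimension, $\Link(x)$ denotes the graph whose vertices are the edges at $x$, two of them being adjacent if they lie on a common 4-cycle. We call $G$ \emph{pentagon-free} if $\Inc(G)$ has no induced 5-cycle. The \emph{contact graph} of $G$ is the supergraph of $\Inc(G)$ in which two distinct splits are adjacent if they cut edges with a common endpoint.

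\subsection{Rooted median graphs}
Fix a root of $G$, and represent each convex split by its half-space that avoids the root. Let $H$ be the set of these half-spaces. For $a,b\in H$, write $a\sim b$ if they are adjacent in $\Inc(G)$, and $b<a$ if $a\subsetneq b$. Two distinct elements of $H$ are comparable, adjacent, or disjoint, and these cases are mutually exclusive. Two consequences will be used constantly.
\begin{itemize}
\item[(P1)] If $b<a$ and $a\sim c$, then $b\sim c$ or $b<c$.
\item[(P2)] Let $a=c$ or $a\sim c$. If $s\le a$ and $t\le c$ are incomparable, then $s\sim t$.
\end{itemize}
The \emph{past} of $a$ is the finite set $P(a)=\{b\in H: b<a\}$. It consists of the splits, compatible with and distinct from $a$, that separate the root from the edges cut by $a$.

For $Y\subseteq H$ put $P_Y(a)=P(a)\cap Y$. An edge $ac$ of $\Inc(G)$ with $a,c\in Y$ is \emph{$Y$-nested} if one of the sets $P_Y(a),P_Y(c)$ includes the other. Let $\nu(Y)$ be the chromatic number of the graph on $Y$ formed by the $Y$-nested edges.

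\subsection{Event structures}
An \emph{event structure} is a partially ordered set with finite pasts, together with an irreflexive symmetric \emph{conflict} relation $\#$ that is inherited upwards: $a\mathbin{\#}b$ and $b<c$ imply $a\mathbin{\#}c$. A \emph{configuration} is a finite down-closed set with no two elements in conflict. Two configurations are adjacent if they differ in a single element. By a theorem of Barth\'elemy and Constantin \cite{BaCo}, the configurations form a median graph rooted at $\varnothing$. Its set $H$, with disjointness as conflict, is isomorphic to the given event structure. Conversely, every rooted median graph arises in this way from its set $H$, the vertex $x$ corresponding to $\{a\in H: x\in a\}$.

We therefore identify vertices with configurations. Then $\Link(x)$ is the subgraph of $\Inc(G)$ induced by those $a$ whose addition to $x$ or removal from $x$ yields another configuration. Every $a\in\Link(x)$ satisfies $P(a)\subseteq x$. Moreover, $P(a)$ is itself a configuration, and $a\in\Link(P(a))$.

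\section{Main results}\label{sec:results}

Our first result extends the characterization of \cite{BCE} to any number of colors. It makes no assumption on the degrees.

\begin{theorem}\label{thm:two}
Let $G$ be a cube-free median graph whose links are $k$-colorable and contain no 5-cycle. Then $\tau(G)\le k+1$.

For all $k\ge 3$ and $g\ge 6$, there is a finite cube-free median graph $G$ with $\tau(G)=k+1$ whose links are $k$-colorable and have girth at least $g$.
\end{theorem}

By \cite{BCE} the extra tree is not needed when $k=2$. By \cite{DaPe} there is no bound at all for $k=3$ if 5-cycles are allowed.

Let $\gamma(n)$ be the largest chromatic number of a graph on $n$ vertices without cycles of length 3 or 5.

\begin{corollary}\label{cor:degree}
Let $G$ be a cube-free median graph of maximum degree at most $\Delta$ whose links contain no 5-cycle. Then
$$\tau(G)\le\gamma(\Delta)+1\le 9\Delta^{1/3}+1,$$
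and the contact graph of $G$ can be colored with $\Delta(\gamma(\Delta)+1)\le 10\Delta^{4/3}$ colors. Some such $G$ has $\tau(G)=\gamma(\Delta)$.
\end{corollary}

The bound given in \cite{ChHa} is $O(\Delta^{26})$ for both quantities. We next pass to arbitrary dimension.

\begin{theorem}\label{thm:all}
For every $d\ge 1$ there is a polynomial $f_d$ such that every rooted pentagon-free median graph $G$ of dimension at most $d$ with $\nu(H)<\infty$ satisfies
$$\nu(H)\le\tau(G)\le f_d(\nu(H)).$$
If each edge of a pentagon-free median graph $G$ of dimension at most $d$ lies on at most $D$ cycles of length four, then $\tau(G)\le f_d(D+1)$. In particular, every pentagon-free median graph of bounded degree embeds isometrically into a finite product of trees.
\end{theorem}

The last result rules out three natural strengthenings of Theorem~\ref{thm:all}. The degree cannot be replaced by the chromatic number of the links; it is not enough to exclude induced 5-cycles from the links; and no single polynomial in the degree serves all dimensions.

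\begin{theorem}\label{thm:limits}
There are finite median graphs $G$ of each of the following kinds.
\begin{itemize}
\item[(i)] For every $n$: $G$ is pentagon-free, has dimension at most three and 3-colorable links, and $\tau(G)>n$.
\item[(ii)] For every $n$: $G$ has maximum degree at most eight, no link contains an induced 5-cycle, and $\tau(G)>n$.
\item[(iii)] For every $r\ge 1$ and all large $n$: $G$ is pentagon-free, has dimension $2^r$ and maximum degree less than $2^rn$, and $\tau(G)\ge n^{r/6}$.
\end{itemize}
\end{theorem}

Part (ii) is a simple variant of the constructions in \cite{Ch,ChHa}. By part (iii), the degree of $f_d$ must be at least $\frac16\lfloor\log_2 d\rfloor$. The degree produced by our proof is much larger, and we do not determine the best one.

\section{Proof of Theorem \ref{thm:two} and Corollary \ref{cor:degree}}

In this section $G$ is cube-free, so $\Inc(G)$ has no triangles. In a triangle-free graph, every closed walk of length five is an induced 5-cycle. The following fact is contained in the proof of \cite[Theorem 1]{BCE}; we include a short argument.

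\begin{lemma}\label{lem:local}
If $\Inc(G)$ contains a 5-cycle, then so does some link.
\end{lemma}

\begin{proof}
Choose a root and a 5-cycle $h_1\dots h_5$ of $\Inc(G)$ that minimize $\sum_i|P(h_i)|$. If the sum is zero, the cycle lies in the link of the root. Otherwise let $b$ be a minimal element of $\bigcup_iP(h_i)$, so that $P(b)=\varnothing$, and let $J=\{i: b<h_i\}$. By (P1), if $i\in J$ and $j=i\pm1$, then $j\in J$ or $h_j\sim b$.

If some $i\in J$ has neither neighbor in $J$, then replacing $h_i$ by $b$ gives a 5-cycle with a smaller sum. So we may assume that $2,3\in J$. Move the root to its neighbor $\{b\}$. Then $|P(h_i)|$ drops by one if $i\in J$, is unchanged if $h_i\sim b$, and otherwise grows by at most one. The last case can occur only for $i=5$. Thus the sum decreases, a contradiction.
\end{proof}

\begin{lemma}\label{lem:orient}
The edges of $\Inc(G)$ can be oriented so that, whenever $b<a$ and both are adjacent to $c$, we have $b\to c$ if and only if $a\to c$.
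\end{lemma}

\begin{proof}
For $a\sim c$, the \emph{predecessors} of the ordered pair $(a,c)$ are the adjacent pairs $(b,c)$ with $b<a$ and the adjacent pairs $(a,e)$ with $e<c$. Say that two ordered pairs \emph{agree} if both are oriented forwards or both backwards. We orient the edges by induction on $|P(a)|+|P(c)|$ so that each pair agrees with its predecessors. An edge without predecessors is oriented arbitrarily. For the induction step it suffices to show that any two predecessors of $(a,c)$ agree.

Given predecessors $(b,c)$ and $(b',c)$, the elements $b,b'$ are not adjacent, as there are no triangles. By (P2) they are comparable, so one pair is a predecessor of the other. The case of $(a,e)$ and $(a,e')$ is symmetric. Given predecessors $(b,c)$ and $(a,e)$, the elements $b,e$ are incomparable, since $b\le e$ would give $b<c$ and $e\le b$ would give $e<a$. By (P2) they are adjacent, and $(b,e)$ is a predecessor of both pairs.
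\end{proof}

Now let $G$ satisfy the hypotheses of Theorem~\ref{thm:two}. By Lemma~\ref{lem:local}, $\Inc(G)$ has no closed walk of length five. Fix a root and an orientation as in Lemma~\ref{lem:orient}. The maximal elements of a nonempty configuration $x$ are pairwise adjacent, so there are at most two. The \emph{leader} of $x$ is its only maximal element, or else the tail of the arc joining its two maximal elements. If $P(a)\ne\varnothing$, let $\ell(a)$ be the leader of $P(a)$. Call $a$ an \emph{heir} if $a$ and $\ell(a)$ have a common neighbor in $\Inc(G)$.

We define $\varphi:H\to\{0,1,\dots,k\}$ by induction on the size of the past, treating all elements with the same past $x$ together. These elements lie in $\Link(x)$. If $x=\varnothing$, we use any proper $k$-coloring of $\Link(x)$. Otherwise let $b$ be the leader of $x$, and choose a proper coloring of $\Link(x)$ with the $k$ colors other than $\varphi(b)$. Among the elements with past $x$, the heirs receive the color $\varphi(b)$, and the others receive their colors from the chosen coloring. Thus
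\begin{equation}\label{eq:heir}
\varphi(a)=\varphi(\ell(a))\quad\text{if and only if}\quad a\text{ is an heir.}
\end{equation}

\begin{lemma}\label{lem:keep}
If $b<c$, $b\to e$, and $c\sim e$, then $\varphi(c)=\varphi(b)$.
\end{lemma}

\begin{proof}
We use induction on $|P(c)|$. Let $b'$ be a maximal element of $P(c)$ with $b\le b'$. Since $b'<e$ would give $b<e$, (P1) yields $b'\sim e$. Hence $b'\to e$ by Lemma~\ref{lem:orient}. Suppose that $P(c)$ has a second maximal element $e'$. It is adjacent to $b'$ and therefore not to $e$. So $e'<e$ by (P1), and Lemma~\ref{lem:orient} gives $b'\to e'$. In either case $\ell(c)=b'$, and the common neighbor $e$ makes $c$ an heir. Consequently $\varphi(c)=\varphi(b')$. Finally $\varphi(b')=\varphi(b)$, either because $b'=b$ or by induction.
\end{proof}

We show that $\varphi(a)\ne\varphi(c)$ whenever $a\sim c$, by induction on $|P(a)|+|P(c)|$.

Suppose first that $P(a)=P(c)$. Unless both are heirs, their colors differ by construction. If both were heirs, then $b=\ell(a)=\ell(c)$ would have a common neighbor $p$ with $a$ and a common neighbor $p'$ with $c$. This would give the closed walk $b,p,a,c,p'$ of length five.

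Otherwise we may assume that $P(a)\not\subseteq P(c)$. Then some maximal element $b'$ of $P(a)$ is not in $P(c)$, and $b'\sim c$ by (P1). If $b'=\ell(a)$, then $a$ is an heir, and $\varphi(a)=\varphi(b')\ne\varphi(c)$ by induction. If not, put $b=\ell(a)$, so that $b\to b'$. As there are no triangles, $b$ is not adjacent to $c$, whence $b<c$ by (P1). Lemma~\ref{lem:keep}, with $e=b'$, gives $\varphi(c)=\varphi(b)$. On the other hand, $a$ is not an heir, since a common neighbor $p$ of $a$ and $b$ would give the closed walk $a,c,b',b,p$. By \eqref{eq:heir}, $\varphi(a)\ne\varphi(b)=\varphi(c)$. This proves that $\tau(G)\le k+1$.

\medskip
To see that the bound is attained, fix $k\ge3$ and $g\ge6$. By \cite{Er} there is a finite graph of girth at least $g$ that is not $k$-colorable. Take a minimal one, delete an edge $yz'$, and attach a new pendant vertex $z$ to $z'$. Call the result a \emph{gadget} with terminals $y,z$. It is $k$-colorable, and $y$ and $z'$ have the same color in each of its $k$-colorings. Hence a coloring of the terminals extends to a $k$-coloring of the gadget exactly when their colors differ. The terminals are at distance at least $g$.

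In the complete graph on the $k+1$ vertices $a,u,p_1,\dots,p_{k-1}$, keep the edges $ap_j$ and replace every other edge by a gadget. The resulting graph $F$ has girth at least $g$ and is not $k$-colorable. Let $A$ consist of the non-terminal vertices of the gadgets replacing the edges $p_ip_j$. Let $B$ consist of all vertices outside $A$ that are neither equal nor adjacent to $a$. There is no edge between $A$ and $B$.

The graph $F-B$ is $k$-colorable: give $a,p_1,\dots,p_{k-1}$ distinct colors, and extend over the gadgets and over the remaining vertices, which are pendant at $a$. The graph $F-A$ is $k$-colorable too: give $a$ the color 1, $u$ the color 2, and all $p_j$ the color 3, and extend over the gadgets.

Order the vertices of $F$ by the relations $a<w$ for $w\in B$ alone. Let two distinct vertices be in conflict if they are neither comparable nor adjacent. The vertices in conflict with $a$ are those of $A$, and these are in conflict with all of $B$. So we have an event structure, and its median graph $G$ satisfies $\Inc(G)=F$. If $a\notin x$, then $\Link(x)$ avoids $B$; if $a\in x$, then $\Link(x)$ avoids $A$. Thus all links are $k$-colorable and have girth at least $g$, while $\tau(G)=\chi(F)>k$. This completes the proof of Theorem~\ref{thm:two}.

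\medskip
We turn to Corollary~\ref{cor:degree}. Links have at most $\Delta$ vertices, so Theorem~\ref{thm:two} applies with $k=\gamma(\Delta)$. The value $\gamma(\Delta)$ is attained by a simplex graph \cite{BaVdV}: take a graph $F$ realizing $\gamma(\Delta)$, with the trivial order and with non-adjacency as conflict. Its median graph has incompatibility graph $F$ and maximum degree $\Delta$.

The estimate $\gamma(n)\le 9n^{1/3}$ is standard, and we recall the argument. Put $t=n^{1/3}$. In a graph on $n$ vertices without cycles of length 3 or 5, build a stable set as follows. Choose a vertex $w$ of the remaining graph, and let $S_1,S_2$ be the sets at distance 1 and 2 from $w$ in it; both are stable. If $|S_1|\le t$, select $w$. Failing that, if $|S_2|\le t|S_1|$, select $S_1$. Delete the selected vertices and their neighbors, and repeat. At most $3t$ vertices are deleted per selected vertex, and if neither case applies, then $|S_2|>t^2$. So there is a stable set of size at least $n^{2/3}/3$. Removing it lowers the cube root of the number of vertices by at least $1/9$, and the estimate follows.

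It remains to color the contact graph. Process the configurations $x$ in order of size. Give the elements with past $x$ colors from $\{1,\dots,\Delta\}$ that differ from each other and from the colors of all other vertices of $\Link(x)$. This defines a map $\psi$ with $\psi(a)\ne\psi(c)$ whenever $a\ne c$ and $a\in\Link(P(c))$. Next, at most one maximal element of $P(a)$ has a common neighbor with $a$, since two would give a closed walk of length five. Denote it by $a^*$ if it exists, and put $a^*=a$ otherwise. We claim that $a\mapsto(\psi(a),\varphi(a^*))$ is a proper coloring of the contact graph.

Let $a,c\in\Link(x)$ be distinct, with $\psi(a)=\psi(c)$. Their pasts are included in $x$, and both $a$ and $c$ meet every member of $x$. If $a<c$, then $a$ is maximal in $x$, hence in $P(c)$, so that $a\in\Link(P(c))$, which is impossible. By symmetry, $a$ and $c$ are incomparable. If $P(a)\subseteq P(c)$, then $P(c)\cup\{a\}$ is a configuration, and again $a\in\Link(P(c))$. Hence there is a maximal element $s$ of $P(a)$ outside $P(c)$, and likewise a maximal element $t$ of $P(c)$ outside $P(a)$. Each of the pairs $\{s,c\}$, $\{t,a\}$, $\{s,t\}$ is incomparable and intersecting, and therefore adjacent. Thus $a^*=s$, $c^*=t$, and $\varphi(a^*)\ne\varphi(c^*)$. This proves Corollary~\ref{cor:degree}.

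\section{Proof of Theorem \ref{thm:all}}

Let $G$ be a rooted pentagon-free median graph. We use induction on the clique number over arbitrary subsets of $H$. A degree bound need not survive the passage to such a subset, and this is why we work with $\nu$. As in \cite{ChHa}, we divide the splits into layers and take products of several colorings.

\begin{proposition}\label{prop:main}
For every $d\ge1$ there is a polynomial $f_d$, independent of $G$, such that $\chi(Y)\le f_d(q)$ for every positive integer $q$ and every $Y\subseteq H$ with $\omega(Y)\le d$ and $\nu(Y)\le q$.
\end{proposition}

The first two lemmas control how $\nu$ changes on passing to a subset.

\begin{lemma}\label{lem:trans}
For $A,B\subseteq H$, write $a\prec_{A,B}c$ if
$$a\sim c,\qquad P_A(a)\subsetneq P_A(c),\qquad\text{and}\qquad P_B(c)\subsetneq P_B(a).$$
Then $\prec_{A,B}$ is a strict partial order.
\end{lemma}

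\begin{proof}
Let $a\prec_{A,B}b\prec_{A,B}c$. The strict inclusions are transitive, so we only need to show that $a\sim c$. Choose $s\in P_A(b)\setminus P(a)$ and $t\in P_B(b)\setminus P(c)$. Then $s$ lies below $b$ and $c$, and $t$ lies below $a$ and $b$. By (P1), $s\sim a$ and $t\sim c$. The elements $s,t$ are incomparable, since $s\le t$ would give $s<a$ and $t\le s$ would give $t<c$. So $s\sim t$ by (P2). Now $s,a,b,c,t$ is a 5-cycle whose only possible chord is $ac$. As $G$ is pentagon-free, $a\sim c$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $Y\subseteq H$ with $\omega(Y)\le d$. Let $X,Z$ be disjoint subsets of $Y$ such that $\chi(Z)\le m$ and $P_Y(a)\subseteq X\cup Z$ for all $a\in X$. Then
$$\nu(X)\le\nu(Y)\,(m+1)^d\,d^{(d+1)^2}.$$
\end{lemma}

\begin{proof}
Partition $Z$ into stable sets $Z_1,\dots,Z_m$, and put $Z_0=X$. For $0\le i,j\le m$ and $a\in X$, let $h_{ij}(a)$ be the largest size of a $\prec_{Z_i,Z_j}$-chain in $X$ ending at $a$. Such chains are cliques, so $1\le h_{ij}(a)\le d$. Let $I(a)$ consist of $0$ and all $i\ge1$ for which $Z_i$ contains a maximal element of $P_Y(a)$. By (P2) these maximal elements form a clique, so there are at most $(m+1)^d$ possibilities for $I(a)$.

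Label $a\in X$ by its color in an optimal coloring of the graph of $Y$-nested edges, by the set $I(a)$, and by the numbers $h_{ij}(a)$ with $i,j\in I(a)$. The number of labels is within the stated bound. Suppose that the ends of an $X$-nested edge $ac$ have the same label. Then $ac$ is not $Y$-nested. Hence some maximal element $s$ of $P_Y(a)$ is not in $P(c)$, and some maximal element $t$ of $P_Y(c)$ is not in $P(a)$. Say $t\in Z_i$ and $s\in Z_j$; then $i,j\in I(a)=I(c)$.

For every $l$, the sets $P_{Z_l}(a)$ and $P_{Z_l}(c)$ are comparable under inclusion. For $l=0$ this is our assumption. For $l\ge1$ it holds because $Z_l$ is stable, whereas an element of $P(a)\setminus P(c)$ and an element of $P(c)\setminus P(a)$ are always incomparable, hence adjacent by (P2). The elements $t$ and $s$ now show that $P_{Z_i}(a)\subsetneq P_{Z_i}(c)$ and $P_{Z_j}(c)\subsetneq P_{Z_j}(a)$. By Lemma~\ref{lem:trans}, $h_{ij}(a)<h_{ij}(c)$, a contradiction.
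\end{proof}

We prove Proposition~\ref{prop:main} by induction on $d$, starting with $f_1=1$. Let $d\ge2$, and fix $Y$ with $\omega(Y)\le d$ and $\nu(Y)\le q$. Put
\begin{align*}
g(m)&=q\,(m+1)^d\,d^{(d+1)^2}, & m_1&=f_{d-1}(g(d)),\\
m_2&=m_1\,f_{d-1}(g(d+m_1)), & \rho(m)&=m+g(m)\,m_2.
\end{align*}
We will show that $\chi(Y)\le f_d(q):=2\rho(\rho(d))$, which is a polynomial in $q$.

For $a\in Y$, let $N(a)$ be the set of neighbors of $a$ in $Y$, and let
$$U(a)=\{c\in Y: a<c\text{ and }N(a)\cap N(c)\ne\varnothing\}.$$
In the finite poset $P_Y(a)$, antichains are cliques and chains are stable. So Dilworth's theorem gives $\chi(P_Y(a))\le d$.

The next lemma uses an observation on second neighborhoods that is familiar from the coloring of graphs without induced 5-cycles; see \cite{ScSe} for that subject.

\begin{lemma}\label{lem:second}
For every $a\in Y$ we have $\chi(N(a))\le m_1$ and $\chi(U(a)\cup\{a\})\le m_2$.
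\end{lemma}

\begin{proof}
By (P1), $P_Y(c)\subseteq N(a)\cup P_Y(a)$ for all $c\in N(a)$. Lemma~\ref{lem:restrict} gives $\nu(N(a))\le g(d)$. Since $\omega(N(a))\le d-1$, the induction hypothesis yields $\chi(N(a))\le m_1$.

Partition $N(a)$ into $m_1$ stable sets. Let $S$ be one of them, and let $X$ be the set of all $c\in U(a)$ with a neighbor in $S$. These sets $X$ cover $U(a)$, and $a$ has no neighbor in $U(a)$. So it suffices to prove that $\chi(X)\le f_{d-1}(g(d+m_1))$.

Let $c,c'\in X$ be adjacent. If some $s\in S$ were adjacent to $c$ but not to $c'$, and some $s'\in S$ to $c'$ but not to $c$, then $a,s,c,c',s'$ would be an induced 5-cycle. Thus, as $c$ runs through a clique of $X$, the nonempty sets $N(c)\cap S$ form a chain. The clique therefore has a common neighbor in $S$, whence $\omega(X)\le d-1$.

Put $Z=P_Y(a)\cup\{a\}\cup N(a)$. Since $a$ has no neighbor in its past, $\chi(Z)\le d+m_1$. Let $c\in X$ and $b\in P_Y(c)\setminus Z$. Both $a$ and $b$ lie below $c$, so (P2) forces $a<b$. Take a neighbor $s\in S$ of $c$. We cannot have $b<s$, because $a\sim s$. So $b\sim s$ by (P1), and $b\in X$. Lemma~\ref{lem:restrict} now gives $\nu(X)\le g(d+m_1)$, and the induction hypothesis applies to $X$.
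\end{proof}

For a down-closed subset $Z$ of the poset $Y$, define
$$\Phi(Z)=\{c\in Y: P_Y(e)\subseteq Z\text{ for some }e\in N(c)\cup\{c\}\}.$$
We call such an $e$ a \emph{witness} for $c$. The operator $\Phi$ is monotone, and $\Phi(Z)$ contains $Z$ and all neighbors of $Z$ in $Y$. The set $\Phi(Z)$ is again down-closed. Indeed, if $e$ is a witness for $c$ and $b\in P_Y(c)$, then either $b<e$, so that $b\in Z$, or $b\sim e$ by (P1), so that $e$ is a witness for $b$.

\begin{lemma}\label{lem:grow}
If $Z\subseteq Y$ is down-closed and $\chi(Z)\le m$, then $\chi(\Phi(Z))\le\rho(m)$.
\end{lemma}

\begin{proof}
Let $M$ be the set of minimal elements of $Y\setminus Z$. As $M$ is an antichain, all edges within $M$ are $M$-nested. Moreover $P_Y(a)\subseteq Z$ for $a\in M$. By Lemma~\ref{lem:restrict}, $\chi(M)=\nu(M)\le g(m)$.

For each $c\in\Phi(Z)\setminus Z$ choose $\mu(c)\in M$ with $\mu(c)\le c$. Suppose that $\mu(c)<c$, and let $e$ be a witness for $c$. Then $\mu(c)\notin P(e)$, so $e\ne c$, and $e\sim\mu(c)$ by (P1). Hence in all cases $c\in U(\mu(c))\cup\{\mu(c)\}$. If $c\sim c'$, then $\mu(c)$ and $\mu(c')$ are equal or adjacent by (P2). We therefore obtain a proper coloring of $\Phi(Z)\setminus Z$ by pairing the color of $\mu(c)$ in $M$ with the color of $c$ in $U(\mu(c))\cup\{\mu(c)\}$. By Lemma~\ref{lem:second} it uses at most $g(m)m_2$ colors.
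\end{proof}

Iterating Lemma~\ref{lem:grow} indefinitely would give no bound. The next lemma will allow us to apply it only twice.

\begin{lemma}\label{lem:past}
Let $Z\subseteq Y$ be down-closed. If $c\in\Phi(\Phi(Z))$, then $c\in\Phi(\Phi(Z\cap P(c)))$.
\end{lemma}

\begin{proof}
We first show, for every down-closed $Z$, that
\begin{equation}\label{eq:past}
c\in\Phi(Z)\quad\text{implies}\quad c\in\Phi(Z\cap P(c)).
\end{equation}
This is clear if $c$ is its own witness. Otherwise take a witness $e\in N(c)$ and a minimal element $e'$ of $N(c)$ with $e'\le e$. No element of $P_Y(e')$ is adjacent to $c$, so $P_Y(e')\subseteq P(c)$ by (P1). Also $P_Y(e')\subseteq P_Y(e)\subseteq Z$, which proves \eqref{eq:past}.

Now let $c\in\Phi(\Phi(Z))$. By \eqref{eq:past}, $c\in\Phi(\Phi(Z)\cap P(c))$. By \eqref{eq:past} again, each $b\in\Phi(Z)\cap P(c)$ lies in $\Phi(Z\cap P(b))\subseteq\Phi(Z\cap P(c))$. The lemma follows by monotonicity.
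\end{proof}

Put $Y_0=\varnothing$ and $Y_{n+1}=\Phi(Y_n)$. Since pasts are finite and $P_Y(c)\subseteq Y_n$ implies $c\in Y_{n+1}$, the layers $L_n=Y_n\setminus Y_{n-1}$ $(n\ge1)$ partition $Y$. All neighbors of $Y_n$ lie in $Y_{n+1}$, so each edge stays in a layer or joins two consecutive layers.

Let $n\ge0$, and let $c,c'\in L_{n+2}$ be adjacent. An element $b\in Y_n\cap P(c)$ is not adjacent to $c'$, since $c'\notin Y_{n+1}$. So $b<c'$ by (P1). It follows that the set $W=Y_n\cap P(c)$ is the same for all $c$ in a connected component $C$ of $L_{n+2}$. This set is down-closed, and $\chi(W)\le d$ because $W\subseteq P_Y(c)$. By Lemma~\ref{lem:past}, $C\subseteq\Phi(\Phi(W))$, so two applications of Lemma~\ref{lem:grow} give $\chi(C)\le\rho(\rho(d))$. The same bound holds for $L_1=\Phi(\varnothing)$. Using one palette for the even layers and another for the odd layers, we obtain $\chi(Y)\le 2\rho(\rho(d))$. This proves Proposition~\ref{prop:main}.

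\medskip
The case $Y=H$ gives the first assertion of Theorem~\ref{thm:all}, the inequality $\nu(H)\le\tau(G)$ being trivial. Suppose now that each edge of $G$ lies on at most $D$ cycles of length four. If $a\sim c$ and $P(c)\subseteq P(a)$, then
$$P(a),\quad P(a)\cup\{a\},\quad P(a)\cup\{a,c\},\quad P(a)\cup\{c\}$$
are configurations and form a 4-cycle. Hence for each $a$ there are at most $D$ such $c$. Coloring greedily in order of $|P(a)|$ gives $\nu(H)\le D+1$, and so $\tau(G)\le f_d(D+1)$ by Proposition~\ref{prop:main}. Finally, if $G$ has maximum degree $\Delta$, we may take $d=\Delta$ and $D=\Delta-1$. This concludes the proof of Theorem~\ref{thm:all}.

\section{Proof of Theorem \ref{thm:limits}}

In each part we describe a finite event structure and take $G$ to be its median graph.

\medskip\noindent
{\bf (i)} We unfold a shift graph along a tree. The pigeonhole argument is of the kind used in on-line Ramsey theory \cite{GHK}, and the tree plays the role of the game trees in \cite{KrWa}.

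Let $S$ be the graph on the increasing triples from $\{-1,0,\dots,m\}$ in which $(g,h,i)$ is adjacent to $(h,i,j)$. It has no cycle of length 3 or 5, and we can fix $m$ so that $\chi(S)>n$ \cite{ErHa}. For $1\le j\le m$, let $S_j$ be the stable set of triples ending in $j$. The neighbors of $(h,i,j)$ in $S_1\cup\dots\cup S_{j-1}$, if there are any, all lie in $S_i$. Put $N_m=1$ and $N_i=n^{|S_i|}(N_{i+1}+\dots+N_m)$ for $i<m$.

We build a rooted tree with levels $1,\dots,m$, the root being on level 1. Each node $t$ on level $j$ carries $N_j$ new copies of $S_j$. For every $i<j$, each of these copies is assigned a \emph{source}, which is a copy of $S_i$ carried by the ancestor of $t$ on level $i$. We require that no copy be used twice as a source along any path from the root. A node on level $j-1<m$ gets one child for every admissible assignment of sources to $N_j$ new copies of $S_j$.

Let $F$ be the graph on the union of all copies, in which each copy is joined to each of its sources as in $S$. It has the following properties.
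\begin{itemize}
\item[(a)] $F$ maps homomorphically to $S$, so it has no cycle of length 3 or 5.
\item[(b)] The ends of each edge are carried by distinct comparable nodes. The neighbors of a vertex on earlier levels are all carried by one node.
\item[(c)] The vertices carried by a path from the root induce a bipartite graph. Indeed, along such a path each copy is a source of at most one later copy, so the source relation is a forest.
\item[(d)] $\chi(F)>n$.
\end{itemize}
To prove (d), suppose that $F$ is properly $n$-colored. We choose a path $t_1,\dots,t_m$ from the root. Having chosen $t_i$, let $\pi_i$ be a coloring of $S_i$ that occurs most often among the copies at $t_i$, and call the copies with this coloring \emph{good}. At least $N_{i+1}+\dots+N_m$ of them are good, and this is the total number of sources on level $i$ that the rest of the path needs. So we can always continue to a child all of whose sources are good. For $i<j$, a copy colored by $\pi_j$ is then joined to a copy colored by $\pi_i$. Hence the $\pi_i$ combine to a proper $n$-coloring of $S$, a contradiction.

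The events are the vertices of $F$ together with a \emph{marker} $a_t$, carried by $t$, for each node $t$ other than the root. Let $a_t$ lie below all other events carried by $t$ or by descendants of $t$; there are no further comparabilities. Extend $F$ by joining $a_t$ to all vertices of $F$ carried by proper ancestors of $t$. Two distinct events are in conflict if they are neither comparable nor adjacent. Events at incomparable nodes are always in conflict, and $a_t$ is in conflict only with events at nodes incomparable with $t$. Hence conflict is inherited upwards, and $\Inc(G)$ is the extended graph.

By (d), $\tau(G)>n$. The markers form a stable set, so the dimension is at most three by (a). The markers in a configuration $x$ are those of some path from the root. Every vertex of $F$ in $\Link(x)$ has its past in $x$ and is therefore carried by this path. By (c), $\Link(x)$ is 3-colorable.

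Suppose that $\Inc(G)$ has an induced 5-cycle. By (a) it contains one or two markers. If it contains two, write it as $a_t,p,a_{t'},u',u$, where the node of $u$ is an ancestor of the node of $u'$. Then $u$ is adjacent to $a_{t'}$, a contradiction. If it contains one, write it as $a_t,p,u,u',p'$, where the node $s$ of $u$ is a proper ancestor of the node of $u'$. The node of $p'$ is comparable with that of $u'$, hence with $s$. It is a proper ancestor of $t$, whereas $s$ is not; so it is a proper ancestor of $s$. Thus $u'$ has neighbors $u$ and $p'$ on two different earlier levels, contrary to (b).

\medskip\noindent
{\bf (ii)} By Burling's theorem \cite{Bu}, there is a finite family of closed axis-parallel boxes in $\mathbb R^3$ whose intersection graph is triangle-free and not $n$-colorable. After enlarging the boxes slightly and reparametrizing the axes, we may assume that all corners are integer points of $[0,L]^3$ and that no two facets are coplanar.

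The events are the boxes and the planes $x_i=j+\frac12$ for $i=1,2,3$ and integers $0\le j<L$. A plane lies below the parallel planes and the boxes that are entirely on its upper side. It is in conflict with the boxes that are entirely on its lower side. Two boxes are in conflict if they are disjoint. This is an event structure, and $\Inc(G)$ is the intersection graph of the boxes and planes. So $\tau(G)>n$.

The planes in a configuration $x$ are those that separate the origin from some integer point $z$. Every vertex of $\Link(x)$ is one of at most six planes at distance $\frac12$ from $z$, or one of at most two boxes containing $z$. Thus the degree is at most eight. The planes induce a complete multipartite graph, which has no induced path on four vertices. An induced 5-cycle in $\Link(x)$ must therefore contain two boxes $K,K'$, which are adjacent. So it has the form $K,K',p',a,p$, where the planes $p,p'$ are parallel and on opposite sides of $z$. As $p'$ misses $K$ and $p$ misses $K'$, both boxes have a facet in the plane through $z$ parallel to $p$. This is a contradiction.

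\medskip\noindent
{\bf (iii)} For large $n$, the random construction of Erd\H{o}s \cite{Er} (see also \cite{AlSp}) gives a graph $R$ on $n$ vertices, of girth at least six, in which every stable set has at most $n^{5/6}$ vertices. The events are the nonempty words of length at most $r$ over the vertex set of $R$, with the prefix order. Two incomparable words are in conflict if, at the first position where they differ, their letters are not adjacent in $R$. Conflict is clearly inherited upwards.

Denote the incompatibility graph by $R_r$. Then $R_1=R$, and $R_r$ arises from $R$ by substituting for each vertex a copy of $R_{r-1}$ together with an isolated vertex. Hence $\omega(R_r)=2^r$. A 5-cycle has no nontrivial module, so an induced 5-cycle would either lie within one substituted graph or project to a 5-cycle of $R$. By induction, $G$ is pentagon-free. The $n^r$ words of length $r$ induce the $r$th lexicographic power of $R$, whose stable sets have at most $n^{5r/6}$ elements. So $\tau(G)\ge n^{r/6}$.

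As $R$ is triangle-free, a configuration $x$ contains at most two one-letter extensions of any word. Counting the empty word, it therefore has at most $2^r-1$ words of length less than $r$. Every vertex of $\Link(x)$ extends one of these by a single letter, so $x$ has degree less than $2^rn$. This concludes the proof of Theorem~\ref{thm:limits}.

\begin{thebibliography}{99}

\bibitem{AlSp} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BCEsq} H.-J. Bandelt, V. Chepoi, and D. Eppstein, \emph{Combinatorics and geometry of finite and infinite squaregraphs}, SIAM J. Discrete Math. \textbf{24} (2010), 1399--1440.

\bibitem{BCE} H.-J. Bandelt, V. Chepoi, and D. Eppstein, \emph{Ramified rectilinear polygons: coordinatization by dendrons}, Discrete Comput. Geom. \textbf{54} (2015), 771--797; arXiv:1005.1721.

\bibitem{BaVdV} H.-J. Bandelt and M. van de Vel, \emph{Embedding topological median algebras in products of dendrons}, Proc. London Math. Soc. (3) \textbf{58} (1989), 439--453.

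\bibitem{BaCo} J.-P. Barth\'elemy and J. Constantin, \emph{Median graphs, parallelism and posets}, Discrete Math. \textbf{111} (1993), 49--63.

\bibitem{Bu} J. P. Burling, \emph{On coloring problems of families of polytopes}, Ph.D. thesis, University of Colorado, 1965.

\bibitem{Ch} V. Chepoi, \emph{Nice labeling problem for event structures: a counterexample}, SIAM J. Comput. \textbf{41} (2012), 715--727.

\bibitem{ChHa} V. Chepoi and M. F. Hagen, \emph{On embeddings of CAT(0) cube complexes into products of trees via colouring hyperplanes}, J. Combin. Theory Ser. B \textbf{103} (2013), 428--467; arXiv:1107.0863.

\bibitem{ChHaCor} V. Chepoi and M. F. Hagen, Corrigendum to \cite{ChHa}, 2026; statement as quoted in \cite{DaPe}.

\bibitem{DaPe} J. Davies and H. Petyt, \emph{CAT(0) square complexes that do not embed into finite products of trees}, arXiv:2609.17285, 2026.

\bibitem{Er} P. Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

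\bibitem{ErHa} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of infinite graphs}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{GHK} J. A. Grytczuk, M. Ha{\l}uszczak, and H. A. Kierstead, \emph{On-line Ramsey theory}, Electron. J. Combin. \textbf{11} (2004), R57.

\bibitem{Ha} F. Haglund, \emph{Aspects combinatoires de la th\'eorie g\'eom\'etrique des groupes}, Habilitation thesis, Universit\'e Paris-Sud, 2008.

\bibitem{KrWa} T. Krawczyk and B. Walczak, \emph{On-line approach to off-line coloring problems on graphs with geometric representations}, Combinatorica \textbf{37} (2017), 1139--1179.

\bibitem{ScSe} A. Scott and P. Seymour, \emph{A survey of $\chi$-boundedness}, J. Graph Theory \textbf{95} (2020), 473--504.

\end{thebibliography}
\end{document}
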